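\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Integrability conditions for L\'evy measures on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Neerven and Riedle described the L\'evy measures on $L^p$, $1<p<\infty$, by integrability conditions, and those on UMD spaces by a random $\gamma$-radonifying norm. We determine how far each description extends. The first is extended, by one explicit formula, to all mixed-norm spaces $L^{p_1}(\cdots L^{p_n})$ with $1\le p_i<\infty$. We then characterise the Banach spaces on which integrability conditions with at most $k$-fold integrals detect all L\'evy measures, and we compute the least such $k$ for mixed-norm spaces. For the Schatten class $S_p$ it is $1$ if $1<p\le2$ and $2$ if $2<p\le4$, while no finite $k$ suffices if $p>4$. The second description is valid precisely in spaces of finite cotype.
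\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a separable Banach space with closed unit ball $B$. A $\sigma$-finite Borel measure $\la$ on $U$ with $\la(\{0\})=0$ is a \emph{L\'evy measure} if
\[
u^*\mapsto\exp\Big(\int_U\big(e^{i\langle u,u^*\rangle}-1-i\langle u,u^*\rangle\one_B(u)\big)\,\la(\mathrm du)\Big)
\]
is the Fourier transform of a Borel probability measure on $U$. On a Hilbert space this means that $\norm u^2\wedge1$ is $\la$-integrable. By Araujo and Gin\'e \cite{AG}, this equivalence characterises Hilbert spaces up to isomorphism.

Other integrability conditions were found for $\ell^p$ by Yurinskii \cite{Yur} and for $L^p$, $p\ge2$, by Gin\'e, Mandrekar and Zinn \cite{GMZ}. Related results for Orlicz spaces and weighted Besov spaces are in \cite{BS,GR}. Van Neerven and Riedle \cite[Theorem 3.3]{NR} treated $L^p$ for all $1<p<\infty$, using estimates of Dirksen \cite{Dir}; they report that Dirksen and Marinelli had found this result independently. For UMD spaces, and more generally for reflexive spaces of finite cotype, they gave a criterion of another kind, which involves the $\gamma$-radonifying norm of a random operator \cite[Theorem 4.3, Remark 4.5]{NR}. For general infinitely divisible processes there is the decomposition theorem of Bednorz and Martynek \cite{BM}. The positive processes occurring in it are described by small covers in \cite{PP,BMM}.

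In this paper we find the range of validity of both descriptions in \cite{NR}. Theorem \ref{th.mixed} gives an explicit integrability condition on $L^{p_1}(\cdots L^{p_n})$ for all $n$ and all $1\le p_i<\infty$. It contains both cases of the $L^p$-theorem, and it applies to Besov and Triebel--Lizorkin spaces.

One would like such conditions on every UMD space. To make the question precise, we observe that every test of the form $\sum g(x_{a_1},\dots,x_{a_j})<\infty$, with $g\ge0$, for the convergence of Rademacher series yields a sufficient condition $\int g\dd\la^{\otimes j}<\infty$ for L\'evy measures. The \emph{order} of $U$ is the least $k$ such that conditions of this kind with $j\le k$ detect every L\'evy measure. Theorem \ref{th.order} identifies the spaces of order at most $k$ by a finite-dimensional inequality, and Theorem \ref{th.infinite} shows that $k=\infty$ is always enough. With $p_{n+1}:=2$ and infinite-dimensional factors, the orders are as follows.
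\[
\begin{array}{c|c|c|c|c}
U & L^{p_1}(\cdots L^{p_n}) & S_p,\ 1<p\le2 & S_p,\ 2<p\le4 & S_p,\ 4<p<\infty\\ \hline
\text{order} & \big\lceil\max_{i<j\le n+1}p_i/p_j\big\rceil & 1 & 2 & \infty
\end{array}
\]
Thus the question has a negative answer, already for a classical UMD space. It also has a negative answer for a UMD lattice of type $2$ with cotype $s$ for all $s>2$ (Theorem \ref{th.lattice}). Finally, the random criterion of \cite{NR} holds if and only if $U$ has finite cotype (Theorem \ref{th.gamma}).

Section \ref{se.mixed} combines a stopping argument with Fubini's theorem and Hoffmann-J{\o}rgensen's inequality; the last two are used together in the same spirit in \cite{GZ}. Section \ref{se.order} adapts Talagrand's duality between fractional covers and spread measures \cite{Tal}. The case $k=\infty$ is a consequence of the selector theorem of Park and Pham \cite{PP}; see also \cite{Li}. The example for $p>4$ borrows the planted models and likelihood ratio computations of high-dimensional statistics \cite{KWB}. Theorem \ref{th.gamma} needs only classical tools.

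Banach spaces are real and separable; complex spaces are regarded as real ones. We write $(\eps_a)$ for a Rademacher sequence, independent of all other random objects. For a finite sequence $x=(x_a)$ in $U$ we put
\[
R(x):=\E_\eps\Big\|\sum_a\eps_ax_a\Big\|.
\]

\section{Preliminaries}

All measures $\la$ on $U$ are assumed to be $\sigma$-finite Borel measures with $\la(\{0\})=0$. Standard facts on random sums, type, cotype and UMD spaces can be found in \cite{HNVW,LT}.

\subsection{Poisson sums}

Let $\xi=(\xi_a)$ list, with multiplicities, the points of a Poisson random measure with intensity $\la$. For a Banach space valued Borel function $F$ on $U$ and $1\le r<\infty$, set
\[
\norm F_{\la,r}:=\sup_{\la(A)<\infty}\Big(\E\Big\|\sum_{\xi_a\in A}\eps_aF(\xi_a)\Big\|^r\Big)^{1/r},
\qquad \Psi_r(\la):=\norm{\mathrm{id}}_{\la,r}.
\]
Deleting terms from a Rademacher sum does not increase its moments. Hence $\Psi_r$ is monotone. It is also subadditive, so $\Psi_r(t\la)\le2t\Psi_r(\la)$ for $t\ge1$. Hoffmann-J{\o}rgensen's inequality \cite[Chapter 6]{LT}, applied to binomial approximations, gives
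\begin{equation}\label{eq.HJ}
\norm F_{\la,r}\le C_r\big(\norm F_{\la,1}+\sup_u\norm{F(u)}\big).
\end{equation}
The following lemma is essentially known; compare \cite{Ros}.

\begin{lemma}\label{le.series}
\begin{enumerate}
\item $\la$ is a L\'evy measure if and only if $\sum_a\eps_a\xi_a$ converges almost surely.
\item In this case $\la(U\setminus\delta B)<\infty$ for all $\delta>0$, and for $1\le r<\infty$ we have $\Psi_r(\la|_B)<\infty$ and $\lim_{\delta\downarrow0}\Psi_r(\la|_{\delta B})=0$.
\item If the $\la_l$ are finitely supported finite measures with $\sum_l\Psi_1(\la_l)<\infty$, then $\sum_l\la_l$ is a L\'evy measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Group the points according to a partition of $U$ into sets of finite measure. By the It\^o--Nisio theorem, the grouped series converges if and only if $\exp\int(\cos\langle u,\cdot\rangle-1)\,\la(\mathrm du)$ is the Fourier transform of a probability measure. This says that the symmetrisation of $\la$ is a L\'evy measure, which is equivalent to $\la$ being one \cite[Section 5.4]{Linde}. Conditionally on $\xi$, grouping does not affect almost sure convergence.

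(2) The first claim is part of \cite[Theorem 5.4.8]{Linde}. The sum over the points in $B$ has moments of all orders \cite[Corollary 3.3]{dA}. Grouped by annuli, it therefore converges in $L^r$ \cite[Corollary 3.3]{HJ}.

(3) The inequality $(1-e^{-\la_l(\{u\})})\norm u\le\Psi_1(\la_l)$ shows that the atoms of $\sum_l\la_l$ are finite, so this measure is $\sigma$-finite. Superpose independent Poisson random measures with intensities $\la_l$, and apply (1).
\end{proof}

\subsection{Tests}

Let $k\in\N\cup\{\infty\}$, and let $g=(g_j)$ be a family of Borel functions $g_j\colon U^j\to[0,\infty]$, indexed by the integers $1\le j\le k$. For a finite or infinite sequence $x$ in $U$ put
\[
g[x]:=\sum_j\ \sum_{a_1,\dots,a_j\text{ distinct}}g_j(x_{a_1},\dots,x_{a_j}),
\qquad \la[g]:=\sum_j\int_{U^j}g_j\dd\la^{\otimes j}.
\]

\begin{definition}
The family $g$ is a \emph{test of order $k$} if $\sum_a\eps_ax_a$ converges almost surely whenever $g[x]<\infty$. A measure $\la$ \emph{passes} the test if $\la[g]<\infty$. The \emph{order} of $U$ is the least $k$ such that every L\'evy measure on $U$ passes some test of order $k$.
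\end{definition}

Being a test is a geometric property of $g$, in which no measure on $U$ appears. For instance, $g_1(u)=\norm u^p\wedge1$ is a test if $U$ has type $p$. The multivariate Mecke formula gives $\E g[\xi]=\la[g]$. Hence, by Lemma \ref{le.series}, \emph{every measure that passes a test is a L\'evy measure}. The lemma also shows that a measure on a closed subspace is a L\'evy measure there if and only if it is one on $U$. In particular, the order does not increase on passing to closed subspaces.

\section{L\'evy measures on mixed-norm spaces}\label{se.mixed}

Let $(S_i,\mu_i)$, $1\le i\le n$, be non-trivial $\sigma$-finite measure spaces, let $1\le p_i<\infty$, and assume that
\[
U=L^{p_1}(S_1;L^{p_2}(S_2;\cdots L^{p_n}(S_n)))
\]
is separable. It is convenient to add a one-point probability space $(S_{n+1},\mu_{n+1})$ with exponent $p_{n+1}:=2$. We put $S=\prod_iS_i$ and
\[
\kappa:=\max_{1\le i<j\le n+1}p_i/p_j .
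\]
By separability we may fix a jointly measurable version of $(u,s)\mapsto u(s)$. Let $|u|_i(s)$ be the mixed norm of $u(s_1,\dots,s_i,\cdot)$ in the remaining variables. Thus $|u|_0=\norm u$ and $|u|_n(s)=|u|_{n+1}(s)=|u(s)|$.

A \emph{control} is a sequence of measurable functions $\sigma_i\colon S_1\times\dots\times S_i\to(0,\infty)$, with $\sigma_0=1$ and $\sigma_{n+1}=\sigma_n$, such that for some constant $K\ge1$
\begin{equation}\label{eq.control}
\int_{S_i}\sigma_i^{p_i}\dd\mu_i\le K\sigma_{i-1}^{p_i}\qquad(1\le i\le n).
\end{equation}
Given a control, let $\tau=\tau(u,s)$ be the first $i\in\{1,\dots,n\}$ with $|u|_i(s)>\sigma_i(s)$, and let $\tau=n+1$ if there is none.

\begin{theorem}\label{th.mixed}
A measure $\la$ on $U$ is a L\'evy measure if and only if $\la(U\setminus B)<\infty$ and, for some control,
\begin{equation}\label{eq.crit}
\operatorname*{ess\,sup}_{s\in S}\int_B\Big(\frac{|u|_\tau(s)}{\sigma_\tau(s)}\Big)^{p_\tau}\la(\mathrm du)<\infty .
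\end{equation}
In this case $\la$ passes a test of order $\lceil\kappa\rceil$.
\end{theorem}

\begin{proof}
`Only if': We construct the $\sigma_i$ recursively. Let $A_\delta=B\setminus\delta B$. Once $\sigma_0,\dots,\sigma_{i-1}$ are known, so is the set $\{\tau\ge i\}$, which depends only on $u$ and $s_1,\dots,s_{i-1}$. We can then define
\[
Y_i^\delta(s)=\sum_{\xi_a\in A_\delta}\eps_a\one_{\{\tau(\xi_a,s)\ge i\}}\xi_a(s),
\qquad \rho_i=\sup_{\delta>0}\big(\E|Y_i^\delta|_i^{p_i}\big)^{1/p_i}.
\]
Put $Y_0^\delta=Y_1^\delta$. The induction hypothesis is that $\sup_\delta\E|Y_{i-1}^\delta|_{i-1}\le C\sigma_{i-1}$ almost everywhere. For $i=1$ it holds by Lemma \ref{le.series}(2).

Fix $s_1,\dots,s_{i-1}$. Then $Y_i^\delta$ arises from $Y^\delta_{i-1}$ by deleting terms, and the remaining terms satisfy $|\xi_a|_{i-1}\le\sigma_{i-1}$. By \eqref{eq.HJ}, $\E|Y_i^\delta|_{i-1}^{p_i}\le C'\sigma_{i-1}^{p_i}$. Fubini's theorem and monotone convergence give
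\begin{equation}\label{eq.rho}
\int_{S_i}\rho_i^{p_i}\dd\mu_i\le C'\sigma_{i-1}^{p_i}\quad\text{almost everywhere}.
\end{equation}
If $i\le n$, change $\rho_i$ on a null set so that it is finite and \eqref{eq.rho} holds everywhere. Put $\sigma_i=2\rho_i+\sigma_{i-1}\varphi_i$, with a fixed strictly positive $\varphi_i\in L^{p_i}(S_i)$. This gives \eqref{eq.control} and the next induction hypothesis.

Now let $i\le n$, fix $s$ outside a null set, and let $J=A_\delta\cap\{\tau=i\}$. We have $\rho_i^{p_i}\ge\E\max_{\xi_a\in J}|\xi_a|_i^{p_i}$. Consider the events that $J$ contains at least one point, and exactly one point. They give, respectively,
\[
\rho_i^{p_i}\ge(1-e^{-\la(J)})\sigma_i^{p_i},\qquad
\rho_i^{p_i}\ge e^{-\la(J)}\int_J|u|_i^{p_i}\,\la(\mathrm du).
\]
Since $\sigma_i\ge2\rho_i$, the first inequality yields $e^{-\la(J)}\ge\frac12$. The second then yields $\int_J|u|_i^{p_i}\dd\la\le\sigma_i^{p_i}$. Letting $\delta\downarrow0$, we see that $\{\tau=i\}$ contributes at most $1$ to \eqref{eq.crit}. Finally, \eqref{eq.rho} for $i=n+1$ reads $\int_{B\cap\{\tau=n+1\}}u(s)^2\dd\la\le C'\sigma_n^2$. This proves \eqref{eq.crit}.

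\smallskip
`If': We write down a test of order $k=\lceil\kappa\rceil$ that $\la$ passes. For $1\le i\le n+1$ let $\nu_i=(\sigma_i/\sigma_{i-1})^{p_i}\mu_i$. This is a measure on $S_i$ of mass at most $K$, depending on $s_1,\dots,s_{i-1}$. Let $\nu_{<i}$ be the measure on $S_1\times\dots\times S_{i-1}$ composed from $\nu_1,\dots,\nu_{i-1}$; for $i=1$, integration with respect to it is omitted. For $u\in B$ put
\[
w_i(u)=\one_{\{\tau=i\}}(|u|_i/\sigma_i)^{p_i},\qquad h_i(u)=w_i(u)\wedge1,\qquad \beta_i(u)=\int w_i(u)\dd\nu_i .
\]
Note that $\beta_i(u)\le\one_{\{\tau\ge i\}}(|u|_{i-1}/\sigma_{i-1})^{p_i}\le1$, and that $h_i(u)=\one_{\{\tau=i\}}$ if $i\le n$. For $j\le k$ define, on $B^j$,
\[
g_j(u_1,\dots,u_j)=\sum_{i=1}^{n+1}\int\Big(\int w_i(u_1)\prod_{l=2}^jh_i(u_l)\dd\nu_i+\prod_{l=1}^j\beta_i(u_l)\Big)\dd\nu_{<i}.
\]
Outside $B^j$ let $g_1=1$, and $g_j=0$ for $j\ge2$. By \eqref{eq.crit} the functions $\int_Bw_i\dd\la$ are essentially bounded, so $\la[g]<\infty$. It remains to show that $g$ is a test.

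Let $x$ be a finite sequence in $B$. Fix $i$, and put $y_a=x_a\one_{\{\tau(x_a,\cdot)=i\}}$ and
\[
m=\min\{p_i,\dots,p_{n+1}\},\quad P=p_i/m,\quad W=\sum_aw_i(x_a),\quad H=\sum_ah_i(x_a).
\]
Then $1\le P\le k$, and $p_l\le km$ for $l<i$. Let $f=(\sum_ay_a^2)^{1/2}$. By the Khintchine--Maurey inequality, $R(y)\le C\norm f$. Since $m\le2$, Minkowski's inequality followed by H\"older's inequality gives
\[
|f|_i^{p_i}\le\Big(\sum_a|y_a|_i^m\Big)^P=\sigma_i^{p_i}\Big(\sum_aw_i(x_a)^{1/P}\Big)^P\le\sigma_i^{p_i}H^{P-1}W .
\]
In the last step, $H$ is the number of non-zero terms if $i\le n$, and $P=1$ if $i=n+1$. Hence $|f|_{i-1}\le\sigma_{i-1}T^{1/p_i}$, where $T=\int H^{P-1}W\dd\nu_i$. Thus $\norm f$ is at most the iterated norm of $T^{1/p_i}$ in $L^{p_1}(\nu_1),\dots,L^{p_{i-1}}(\nu_{i-1})$. These measures have mass at most $K$, and the exponents are at most $km$. Therefore
\[
R(y)^{km}\le C\int T^{k/P}\dd\nu_{<i}.
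\]
Put $A=\int H^{k-1}W\dd\nu_i$ and $D=\int W\dd\nu_i=\sum_a\beta_i(x_a)$. Let $\theta=(P-1)/(k-1)$, or $\theta=0$ if $k=1$. H\"older's inequality gives $T\le A^\theta D^{1-\theta}$. Since $\theta k/P+(1-\theta)/P=1$, it follows that $T^{k/P}\le A+D^k$. Expand the powers $H^{k-1}$ and $D^k$, and remove repeated factors by means of $h_i\le1$ and $\beta_i\le1$. This gives $\int(A+D^k)\dd\nu_{<i}\le C_k\,g[x]$. Summing over $i$, we obtain
\[
R(x)\le C\sum_{i=1}^{n+1}g[x]^{1/r_i},\qquad r_i=k\min\{p_i,\dots,p_{n+1}\}.
\]
If $x$ is an infinite sequence with $g[x]<\infty$, then only finitely many terms lie outside $B$, and $g[(x_a)_{a\ge b}]\to0$ as $b\to\infty$. So $\sum_a\eps_ax_a$ converges in $L^1$, and hence almost surely.
\end{proof}

\begin{example}
For $U=L^p(S)$, $1\le p<\infty$, condition \eqref{eq.crit} asks for a strictly positive $\sigma\in L^p(S)$ such that
\[
s\mapsto\int_B\Big(\frac{u(s)^2}{\sigma(s)^2}\one_{\{|u(s)|\le\sigma(s)\}}+\frac{|u(s)|^p}{\sigma(s)^p}\one_{\{|u(s)|>\sigma(s)\}}\Big)\la(\mathrm du)
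\]
is essentially bounded. For $p\ge2$ this is equivalent to the two conditions of \cite[Theorem 3.3(1)]{NR}. For $p<2$ it supplies the decomposition in \cite[Theorem 3.3(2)]{NR}, with $F_1(u)=u\one_{\{|u|\le\sigma\}}$.
\end{example}

\begin{example}
For $1\le p,q<\infty$, the Littlewood--Paley decomposition identifies $B^s_{p,q}(\R^d)$ and $F^s_{p,q}(\R^d)$ with closed subspaces of $\ell^q(L^p)$ and $L^p(\ell^q)$, respectively. Theorem \ref{th.mixed} with $n=2$ therefore characterises their L\'evy measures.
\end{example}

\section{The order of a Banach space}\label{se.order}

A random sequence $\Xi$ in $U$ is \emph{$k$-dominated} by $\la$ if $\E g[\Xi]\le\la[g]$ for every family $g=(g_j)_{j\le k}$ of non-negative Borel functions. In other words, its factorial moment measures up to order $k$ are bounded by those of the Poisson random measure. We call $(\la,\Xi)$ a \emph{$k$-pair} if, in addition, $\la$ is finite and finitely supported, and $\Xi$ takes finitely many values, each a finite sequence. We write $\min R(\Xi)$ for the least value that $R(\Xi)$ takes with positive probability.

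For $\la=\sum_{i=1}^dc_i\delta_{v_i}$ with distinct $v_i$, let $\bn_i$ be the multiplicity of $v_i$ in $\Xi$. Domination then means that $\Xi$ has no other terms and
\[
\E(\bn)_\alpha\le c^\alpha\quad\text{for }1\le|\alpha|\le k,
\qquad(\bn)_\alpha:=\prod_i\bn_i(\bn_i-1)\cdots(\bn_i-\alpha_i+1).
\]

\begin{theorem}\label{th.order}
For $k\in\N\cup\{\infty\}$ the following assertions are equivalent:
\begin{enumerate}
\item[\rm(a)] every L\'evy measure on $U$ passes a test of order $k$;
\item[\rm(b)] for some (equivalently, for all) $1\le r<\infty$ there is a constant $C$ such that
\begin{equation}\label{eq.Dk}
\min R(\Xi)\le C\,\Psi_r(\la)\qquad\text{for all $k$-pairs }(\la,\Xi).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b): It suffices to treat $r=1$. Suppose \eqref{eq.Dk} fails. After rescaling the vectors, we find $k$-pairs $(\la_l,\Xi_l)$ with $\min R(\Xi_l)\ge1$ and $\Psi_1(\la_l)\le2^{-l}$. By Lemma \ref{le.series}(3), $\la=\sum_l\la_l$ is a L\'evy measure. Take the $\Xi_l$ independent and concatenate them. Splitting each tuple according to the blocks it meets, we see that the resulting sequence $\Xi$ is $k$-dominated by $\la$. If $\la$ passed a test $g$ of order $k$, then $g[\Xi]<\infty$ almost surely. The Rademacher series of $\Xi$ would then converge, and hence converge in $L^1$ with respect to the signs. This contradicts $R(\Xi_l)\ge1$.

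\smallskip
(b)$\implies$(a): Assume \eqref{eq.Dk} for some $r$, and let $\la$ be a L\'evy measure. For functions $F$ supported in a fixed set $A$ of finite measure, H\"older's inequality and the Mecke formula give $\norm F_{\la,r}\le C_A\norm F_{L^r(\la;U)}$. By Lemma \ref{le.series}(2) we can therefore find finitely valued Borel functions $G_l$, supported in sets of finite measure, such that $\norm{\one_B\,\mathrm{id}-G_l}_{\la,r}\le4^{-l}$ and $G_l\to\one_B\,\mathrm{id}$ almost everywhere. Put $G_0=0$ and $F_l=G_l-G_{l-1}$. Then $\norm{F_l}_{\la,r}\le5\cdot4^{-l}$ for $l\ge2$. Choose a Borel null set $Z$ which contains every null level set of the $F_l$, and outside which $\sum_lF_l=\one_B\,\mathrm{id}$.

We claim that there are families $g^l$ of order $k$ with $\sum_l\la[g^l]<\infty$ such that, for finite sequences $x$ in $U\setminus Z$,
\begin{equation}\label{eq.cover}
R\big((F_l(x_a))_a\big)\ge2^{-l}\quad\implies\quad g^l[x]\ge1.
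\end{equation}
Fix $l$. Let $v_1,\dots,v_d$ be the non-zero values of $F_l$ on $U\setminus Z$, and let $c_i=\la(F_l=v_i)>0$. If $d=0$, take $g^l=0$. Otherwise, for $\bn\in\N_0^d$ let $v^\bn$ be the sequence listing each $v_i$ exactly $\bn_i$ times. The function $R(v^\bn)$ is non-decreasing in $\bn$. By Dickson's lemma, the set $\mathcal D$ of minimal $\bn$ with $R(v^\bn)\ge2^{-l}$ is finite, and $0\notin\mathcal D$. Let $\alpha$ range over the finitely many multi-indices with $1\le|\alpha|\le k$ that lie below some element of $\mathcal D$. By linear programming duality,
\begin{align*}
\eta&:=\min\Big\{\sum_\alpha z_\alpha c^\alpha:\ z\ge0,\ \sum_\alpha z_\alpha(\bn)_\alpha\ge1\text{ for all }\bn\in\mathcal D\Big\}\\
&\phantom{:}=\max\Big\{\sum_{\bn\in\mathcal D}y_\bn:\ y\ge0,\ \sum_{\bn\in\mathcal D}y_\bn(\bn)_\alpha\le c^\alpha\text{ for all }\alpha\Big\},
\end{align*}
and $0<\eta<\infty$. For each $\alpha$, take a product of $|\alpha|$ sets in which $\{F_l=v_i\}$ occurs $\alpha_i$ times. Let $g^l$ be the sum of the indicators of these products, with optimal coefficients $z_\alpha$. Then \eqref{eq.cover} holds and $\la[g^l]=\eta$.

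For an optimal $y$, let $\Xi=v^\bn$ with probability $y_\bn/\eta$. This sequence is $k$-dominated by $(\eta\wedge1)^{-1}\sum_ic_i\delta_{v_i}$. Hence \eqref{eq.Dk} gives
\[
2^{-l}\le\frac{2C}{\eta\wedge1}\norm{F_l}_{\la,r}.
\]
So $\eta\le10C\,2^{-l}$ for all large $l$, which proves the claim.

Let $g=\sum_lg^l$, and add to $g_1$ the function
\[
\infty\cdot\one_Z+\one_{U\setminus B}+\sum_lb_l\one_{\{F_l\ne0\}},
\]
with $b_l>0$ so small that $\la[g]$ remains finite. Suppose $g[x]<\infty$. Then no $x_a$ lies in $Z$, and only finitely many lie outside $B$. For each $l$, only finitely many $F_l(x_a)$ are non-zero. Moreover $g^l[x]<1$ for all large $l$. Thus, for large $L$ and all finite index sets $I$ with $\min I$ large enough, \eqref{eq.cover} gives $R((x_a)_{a\in I})\le\sum_{l>L}2^{-l}$. Hence $\sum_a\eps_ax_a$ converges, and $g$ is a test.
\end{proof}

\begin{theorem}\label{th.infinite}
On every separable Banach space, a measure is a L\'evy measure if and only if it passes a test of order $\infty$.
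\end{theorem}

\begin{proof}
We use the following theorem of Park and Pham \cite[Theorem 1.2]{PP}. Let $X$ be a finite set, let $0<\theta<1$, and let $X_\theta$ contain each point of $X$ independently with probability $\theta$. Let $\Phi\ne0$ be a maximum of finitely many non-negative additive functions on the subsets of $X$. Then there is a family $\mathcal G$ of subsets with $\sum_{I\in\mathcal G}\theta^{|I|}\le\frac12$ such that every $J$ with $\Phi(J)\ge K\,\E\Phi(X_\theta)$ contains a member of $\mathcal G$. The constant $K$ is universal.

We verify \eqref{eq.Dk} for $k=\infty$ and $r=1$. Let $(\la,\Xi)$ be an $\infty$-pair, with $\la=\sum_ic_i\delta_{v_i}\neq0$ and $\Xi$ of length at most $L$. Choose $\theta\le\min\{\frac12,c_1,\dots,c_d\}$ so small that $M_i:=\lceil2c_i/\theta\rceil\ge2L$ for all $i$. Let $X$ consist of disjoint blocks of sizes $M_i$, and put $x_a=v_i$ for $a$ in the $i$th block. Let $\Phi(J)=R((x_a)_{a\in J})$. This is the value at $\one_J$ of the unconditional norm $t\mapsto R((t_ax_a)_a)$. Taking absolute values of norming functionals shows that $\Phi$ has the required form.

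Given $\Xi$, form $J$ by choosing $\bn_i$ points uniformly from the $i$th block, independently for different $i$. Then $\Phi(J)=R(\Xi)$. If $I$ has $\alpha_i\le L$ points in the $i$th block, then
\[
\PP(I\subseteq J)=\frac{\E(\bn)_\alpha}{(M)_\alpha}\le\frac{c^\alpha}{(M/2)^\alpha}\le\theta^{|I|}.
\]
For other $I$ the probability is zero. So $J$ contains a member of $\mathcal G$ with probability at most $\frac12$, whence $\min R(\Xi)\le K\,\E\Phi(X_\theta)$. A Bernoulli$(\theta)$ variable is stochastically smaller than a Poisson$(2\theta)$ variable, and $2\theta M_i\le6c_i$. Therefore $\E\Phi(X_\theta)\le\Psi_1(6\la)\le6\Psi_1(\la)$.
\end{proof}

Next we show that the order in Theorem \ref{th.mixed} cannot be lowered.

\begin{corollary}\label{co.sharp}
If all $L^{p_i}(S_i)$, $i\le n$, are infinite-dimensional, then the mixed-norm space $U$ has order exactly $\lceil\kappa\rceil$. In particular, $\ell^p$ and $L^p(0,1)$ have order $\lceil p/2\rceil$.
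\end{corollary}

\begin{proof}
Let $1\le k<\kappa$ be an integer, and choose $i<j$ with $q:=p_i>kp$, where $p:=p_j$. If $j\le n$, then $U$ contains $\ell^q(\ell^p)$, with unit vectors $e_{a,b}$. If $j=n+1$, then $U$ contains $\ell^q$, and we put $e_{a,b}=e_a$. For $L\in\N$ let
\[
\la=\frac1L\sum_{a\le L^k}\sum_{b\le L}\delta_{e_{a,b}},\qquad\Xi=(e_{A,b})_{b\le L},
\]
where $A$ is uniform on $\{1,\dots,L^k\}$. This is a $k$-pair, because $L^{-k}\le L^{-l}$ for $l\le k$. We have $R(\Xi)\ge cL^{1/p}$. Each row $a$ receives a Poisson$(1)$ number of points, so $\Psi_1(\la)\le C_qL^{k/q}$. As $k/q<1/p$, inequality \eqref{eq.Dk} fails.
\end{proof}

\begin{remark}\label{re.measures}
Infinite order has a consequence that does not mention tests. Say that a Borel function $g\colon U^k\to[0,\infty]$ is \emph{fully integrable} for $\la$ if $g$, and every function obtained from $g$ by identifying variables, is integrable for the corresponding power of $\la$. If $U$ has infinite order, then there is one L\'evy measure $\la$ with the following property: \emph{for every finite $k$, every $g$ that is fully integrable for $\la$ is also fully integrable for some measure that is not a L\'evy measure.}

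Indeed, in the proof of (a)$\implies$(b) choose $(\la_l,\Xi_l)$ to be an $l$-pair. Let $\nu$ be the counting measure of the blocks $\Xi_l$ with $l\ge k$. Almost surely, $\nu$ is $\sigma$-finite and $\int g\dd\nu^{\otimes k}<\infty$. For a counting measure this implies full integrability. If $\nu$ were a L\'evy measure, then by Lemma \ref{le.series} the Rademacher series of its atoms would converge after an independent thinning with probability $\frac12$. So would the complementary series, which contradicts $R(\Xi_l)\ge1$.
\end{remark}

\section{L\'evy measures on UMD Banach spaces}

The Schatten classes $S_p$, $1<p<\infty$, are UMD spaces. We use the noncommutative Rosenthal inequalities of Junge and Xu \cite{JX}, in the form for Poisson integrals given by Dirksen \cite{Dir}. For a finitely supported finite measure $\la$ on $S_p$ and $2\le p<\infty$, they state that
\begin{equation}\label{eq.ncR}
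\Psi_p(\la)^p\simeq_p\tr\Big(\int u^*u\dd\la\Big)^{p/2}+\tr\Big(\int uu^*\dd\la\Big)^{p/2}+\int\norm u_p^p\dd\la .
\end{equation}
For $1<p\le2$, one replaces $u$ in the three terms by $F_1(u)$, $F_2(u)$ and $F_3(u)$, respectively, and takes the infimum over all decompositions $F_1+F_2+F_3=\mathrm{id}$.

\begin{theorem}\label{th.Schatten}
The Schatten class $S_p$ has order $1$ if $1<p\le2$, order $2$ if $2<p\le4$, and infinite order if $4<p<\infty$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{th.order} with $r=p$.

\smallskip
\emph{The case $1<p\le2$.} Let $(\la,\Xi)$ be a $1$-pair, and let $F_1+F_2+F_3=\mathrm{id}$. The function $A\mapsto\tr A^{p/2}$ is concave and monotone on positive operators. Hence
\[
\E\Big\|\sum_a\eps_aF_1(\Xi_a)\Big\|_p^p\le\tr\Big(\E\sum_aF_1(\Xi_a)^*F_1(\Xi_a)\Big)^{p/2}\le\tr\Big(\int F_1^*F_1\dd\la\Big)^{p/2}.
\]
The term with $F_2$ is estimated by taking adjoints, and the term with $F_3$ by the type $p$ inequality. Taking the infimum gives $\E R(\Xi)^p\le C\Psi_p(\la)^p$.

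\smallskip
\emph{The case $2<p\le4$.} The order is at least $2$, since $S_p$ contains $\ell^p$. Let $(\la,\Xi)$ be a $2$-pair, with $\la=\sum_ic_i\delta_{v_i}$. Put
\[
q=p/2,\quad t=q-1\in(0,1],\quad a_i=v_i^*v_i,\quad A=\sum_i\bn_ia_i,\quad b=\sum_ic_ia_i .
\]
Domination gives $\E\bn_i\le c_i$ and $\E(\bn_iA)\le c_i(a_i+b)$. The function $x\mapsto x^t$ is operator concave and operator monotone. Therefore
\[
\E(\bn_iA^t)\le(\E\bn_i)^{1-t}\big(\E(\bn_iA)\big)^t\le c_i(a_i+b)^t .
\]
Let $q'$ be the conjugate exponent, so that $tq'=q$. Ando's inequality \cite{Ando} gives $\norm{(a_i+b)^t-b^t}_{q'}\le\norm{a_i^t}_{q'}=\norm{a_i}_q^t$. By H\"older's inequality,
\[
\E\tr A^q=\sum_i\tr\big(a_i\,\E(\bn_iA^t)\big)\le\sum_ic_i\tr\big(a_i(a_i+b)^t\big)\le\tr b^q+\sum_ic_i\norm{v_i}_p^p .
\]
The same estimate holds with $v_iv_i^*$ in place of $a_i$. By the noncommutative Khintchine inequality \cite{LP},
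\[
R(x)^p\le C\tr\Big(\sum_ax_a^*x_a\Big)^q+C\tr\Big(\sum_ax_ax_a^*\Big)^q.
\]
Together with \eqref{eq.ncR}, this yields $\E R(\Xi)^p\le C\Psi_p(\la)^p$.

\smallskip
\emph{The case $p>4$.} Fix $k\in\N$ and $0<\eta<\frac14-\frac1p$. Let $d$ be large and $\rho=d^{-1/4-\eta}$. For $v\in\{\pm1\}^d$, let $x_v=vv^{\mathsf T}/d$ be the orthogonal projection onto $v$. Let $\pi$ be the uniform probability on $\{\pm1\}^d$, and let $\la$ be the image of $6d\,\pi$ under $v\mapsto x_v$. Then $\int u^*u\dd\la=\int uu^*\dd\la=6I_d$, and \eqref{eq.ncR} gives
\begin{equation}\label{eq.small}
\Psi_p(\la)\le C_pd^{1/p}.
\end{equation}

Choose $z$ according to $\pi$. Given $z$, choose $v_1,\dots,v_d\in\{\pm1\}^d$ with independent entries, $v_{a,l}$ having mean $\rho z_l$. For $j\le k$, the density of $(v_1,\dots,v_j)$ with respect to $\pi^{\otimes j}$ is
\[
\Lambda_j=\prod_{l=1}^dL(v_{1,l},\dots,v_{j,l}),\qquad
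L(t_1,\dots,t_j)=\sum_{\substack{I\subseteq\{1,\dots,j\}\\|I|\text{ even}}}\rho^{|I|}\prod_{a\in I}t_a .
\]
The $d$ factors are independent and satisfy $|\log L|\le C_k\rho^2$. Their arguments have density $L$ with respect to the uniform law on $\{\pm1\}^j$. Orthogonality of the Walsh functions therefore gives
\[
\E\log L\le\log\E L=\log\sum_{|I|\text{ even}}\rho^{2|I|}\le C_k\rho^4 .
\]
Since $d\rho^4=d^{-4\eta}\to0$, Hoeffding's inequality shows that for large $d$
\[
\PP(\Lambda_j>e)\le\exp(-c_kd^{4\eta}),\qquad
\PP\big(\langle v_a,z\rangle<\rho d/2\big)\le\exp(-d^{1/2-2\eta}/8).
\]
Let $\mathcal A$ be the event that $\langle v_a,z\rangle\ge\rho d/2$ for all $a$, and that $\Lambda_j(v_{a_1},\dots,v_{a_j})\le e$ for all $j\le k$ and all distinct $a_1,\dots,a_j$. By the union bound, $\PP(\mathcal A)\ge\frac12$ for large $d$.

Let $\Xi$ be $(x_{v_1},\dots,x_{v_d})$ conditioned on $\mathcal A$. For $j\le k$, its $j$th factorial moment measure is at most $2e\,d^j$ times the image of $\pi^{\otimes j}$. This is at most $\la^{\otimes j}$, so $(\la,\Xi)$ is a $k$-pair. Applying the Rademacher sum to the unit vector $z/\sqrt d$, we find that on $\mathcal A$
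\[
R(\Xi)\ge c\Big(\sum_{a=1}^d\frac{\langle v_a,z\rangle^2}{d^2}\Big)^{1/2}\ge\frac c2\,\rho\sqrt d=\frac c2\,d^{1/4-\eta}.
\]
By \eqref{eq.small} and the choice of $\eta$, inequality \eqref{eq.Dk} fails as $d\to\infty$.
\end{proof}

The obstruction is not caused by noncommutativity, and type and cotype do not detect it.

\begin{theorem}\label{th.lattice}
For every $\delta>0$ there is a Banach space of infinite order which has a $1$-unconditional basis, $L^2$-UMD constant at most $1+\delta$, type $2$, and cotype $s$ for every $s>2$.
\end{theorem}

\begin{proof}
We use the standard polynomial construction of $k$-wise independent variables. Fix $k$ and a prime $q>k$. Let $\Omega=\mathbb F_q^2$, and let $\mathcal P$ be the set of the $q^k$ polynomials over $\mathbb F_q$ of degree less than $k$. Let $E_0=\ell^2(\Omega)$, and let $E_1$ be $\mathbb C^\Omega$ with the norm
\[
\norm x_{E_1}=\Big(\sum_{f\in\mathcal P}\Big(\sum_{t\in\mathbb F_q}|x(t,f(t))|^2\Big)^{2k}\Big)^{1/(4k)}.
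\]
Since $E_1$ is a subspace of $\ell^{4k}(\ell^2)$, its UMD and type $2$ constants are bounded by some $\beta_k$ independent of $q$. Choose $0<\vartheta<1/k$ with $\beta_k^\vartheta\le1+\delta$. Let $U_k$ be the subspace of real vectors in the complex interpolation space $[E_0,E_1]_\vartheta$. Its unit vectors $e_\omega$ are $1$-unconditional, and its UMD and type $2$ constants are at most $1+\delta$. The dual of $E_1$ is a quotient of an $L^{(4k)'}$-space. Interpolating the type inequalities of the duals shows that $U_k$ has cotype $s_k$ with constant one, where $1/s_k=(1-\vartheta)/2+\vartheta/(4k)$. Note that $s_k\to2$.

Let $\la=q^{-1}\sum_{\omega\in\Omega}\delta_{e_\omega}$ and $\Xi=(e_{(t,f(t))})_{t\in\mathbb F_q}$, with $f$ uniform in $\mathcal P$. By Lagrange interpolation, this is a $k$-pair. Restriction to the graph of $f$ is a contraction from both $E_0$ and $E_1$ into $\ell^2_q$, so $R(\Xi)\ge q^{1/2}$.

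The Poisson sum $Y=\sum_a\eps_a\xi_a$ satisfies $\E\norm Y_{E_0}^2=q$. Each graph carries a Poisson$(1)$ number of points, so $\E\norm Y_{E_1}^{4k}\le C_kq^k$. Consequently
\[
\Psi_1(\la)\le(\E\norm Y_{E_0})^{1-\vartheta}(\E\norm Y_{E_1})^\vartheta\le C_k'q^{1/2-\vartheta/4}.
\]
Choose $q$ so large that $\min R(\Xi)\ge k\Psi_1(\la)$. A $k$-pair is a $j$-pair for all $j\le k$. Hence the $\ell^2$-sum of the finite-dimensional spaces $U_k$ fails \eqref{eq.Dk} for every finite order. It inherits the other properties from the $U_k$.
\end{proof}

We turn to the random criterion. After the natural identification of its domain with $\ell^2$, the operator in \cite[Theorem 4.3]{NR} is the random operator $T$ sending the $a$th unit vector to $\one_B(\xi_a)\xi_a$. It is $\gamma$-radonifying if and only if the Gaussian series $\sum_a\gamma_a\one_B(\xi_a)\xi_a$ converges. Its $\gamma$-norm $\norm T_\gamma$ is then the $L^2$-norm of that series with respect to $(\gamma_a)$.

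\begin{theorem}\label{th.gamma}
If $\la(U\setminus B)<\infty$ and $T$ is almost surely $\gamma$-radonifying, then $\la$ is a L\'evy measure. The converse holds for all $\la$ if and only if $U$ has finite cotype. In that case $\E\norm T_\gamma^r<\infty$ for every L\'evy measure and every $1\le r<\infty$.
\end{theorem}

\begin{proof}
Convergence of a Gaussian series implies that of the corresponding Rademacher series, so the first claim follows from Lemma \ref{le.series}(1). In finite cotype, Gaussian and Rademacher sums have equivalent moments \cite{MP}. Lemma \ref{le.series} then gives the converse, with $\E\norm T_\gamma^r\le C\Psi_r(\la|_B)^r<\infty$.

Suppose that $U$ does not have finite cotype. By \cite{MP}, for each $d$ there are $x_1,\dots,x_d\in U$ with $\max_i|t_i|\le\norm{\sum_it_ix_i}\le2\max_i|t_i|$ for all scalars $t_i$. Put $c_d=(\log d)^{-1/4}$ and $\la_d=d^{-1/2}\sum_i\delta_{c_dx_i}$. The Poisson multiplicities $N_i$ satisfy
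\[
\max_iN_i\le2+\sum_iN_i(N_i-1)(N_i-2),
\]
so $\Psi_1(\la_d)\le6c_d$. With probability tending to one, at least $\sqrt d/4$ of the $N_i$ are non-zero. On this event the corresponding Gaussian sum has $L^2$-norm at least $c\,c_d\sqrt{\log d}$, which tends to infinity. Choose $d_l\to\infty$ with $\sum_lc_{d_l}\le\frac12$. By Lemma \ref{le.series}(3), $\sum_l\la_{d_l}$ is a L\'evy measure. It is concentrated on $B$, and its operator $T$ is almost surely not $\gamma$-radonifying.
\end{proof}

\section{Outlook}

Our negative results concern integrability conditions with non-negative scalar integrands, in the sense of Section 2.2 and Remark \ref{re.measures}. They do not exclude criteria with vector-valued integrals. For example, \eqref{eq.ncR} is valid for all $2\le p<\infty$. Theorem \ref{th.Schatten} shows that the operator-valued integrals in it can be replaced by scalar tests of finite order exactly when $p\le4$.

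We have not determined the order of $S_1$. It would also be interesting to relate \eqref{eq.Dk} to classical local properties of Banach spaces. By Theorem \ref{th.lattice}, the UMD property together with type $2$ and cotype $s$ for all $s>2$ does not imply it for any finite $k$.

\end{document}
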